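\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.95cm,right=2.95cm,top=2.8cm,bottom=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Ex}{\mathbb E}
\newcommand{\E}{\mathcal E}
\newcommand{\Wc}{\mathcal T}
\newcommand{\Cv}{\mathcal C}
\newcommand{\haus}{\mathcal H}
\newcommand{\Pu}{\mathcal P_1(\R^d)}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Moment measures, one direction at a time]{Obtaining moment measures\\ one direction at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Cordero-Erausquin and Klartag identifies the measures of the form $(\nabla u)_\#e^{-u}$, with $u$ convex and essentially continuous, and states that $u$ is unique up to translations. Santambrogio showed that the densities $e^{-u}$ are exactly the minimizers of an entropy plus a maximal correlation. We give a short, self-contained proof of both results. Essential continuity is obtained by thickening the level sets of a minimizer by a segment. Optimality and uniqueness come from a one-dimensional identity, applied to each coordinate of the Knothe--Rosenblatt coupling. The proof does not use Brenier's theorem, Kantorovich duality, displacement convexity, second derivatives of convex functions, or Pr\'ekopa's inequality and its equality cases.
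\end{abstract}

\section{Introduction}

Let $u:\R^d\to\R\cup\{+\infty\}$ be a convex function such that $\rho=e^{-u}$ is a probability density. Its {\it moment measure} is the probability
$$\mu_u:=(\nabla u)_\#\rho.$$
Throughout, a density and the measure it defines are denoted by the same letter. This paper is about recovering $u$ from $\mu_u$.

Some condition at the boundary of $\{u<+\infty\}$ is needed, since the uniform density on any convex body gives $\mu_u=\delta_0$. Following Cordero-Erausquin and Klartag \cite{CK}, we call $u$ {\it essentially continuous} if it is l.s.c.\ and equals $+\infty$ at $\haus^{d-1}$-a.e.\ point of this boundary. Let us also call a probability $\mu$ {\it admissible} if it has finite first moment, has barycenter $0$, and is not concentrated on a hyperplane. Extending work of Berman and Berndtsson \cite{BB}, they proved that $u\mapsto\mu_u$ is a bijection from essentially continuous functions, modulo translations, onto admissible measures. (Other total masses are reached by adding a constant to $u$.)

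A second proof was given by Santambrogio \cite{San}. He showed that, for admissible $\mu$, the corresponding densities $e^{-u}$ are exactly the solutions of
$$(P)\qquad\min\left\{\E(\sigma)+\Wc(\sigma,\mu)\;:\;\sigma\in\Pu\right\}.$$
Here $\Pu$ is the set of probabilities with finite first moment, $\E(\sigma)=\int\sigma\ln\sigma$ is the entropy, and $\Wc(\sigma,\mu)$ is the supremum of $\int x\cdot y\,\dd\gamma$ over transport plans $\gamma$ from $\sigma$ to $\mu$. More recently, Falah and Rotem \cite{FR} extended the theorem of \cite{CK} to functions which are not essentially continuous, by prescribing a boundary measure as well, and streamlined its compactness argument.

All these proofs rest on substantial tools. In \cite{CK} these are the Brenier map, its Monge--Amp\`ere equation in the sense of Aleksandrov, and the equality cases in Pr\'ekopa's inequality. In \cite{San} they are Kantorovich duality, Brenier's theorem and displacement convexity. In \cite{FR} existence relies on the first variation formula of \cite{Rot1,Rot2}, and uniqueness is quoted from \cite{Rot2}. Our aim is to prove the theorem of \cite{CK} and the characterization of \cite{San}, in full generality, with none of these tools. They are collected in Theorem \ref{main}. Apart from basic integration theory, we only use first properties of convex functions and the injectivity of the Fourier transform.

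The idea is to look at one direction $\theta$ at a time. Suppose that $u$ is essentially continuous, let $X$ have density $\rho$, and set $Y=\nabla u(X)$. The fundamental theorem of calculus on the lines parallel to $\theta$ gives
$$\Ex\big[(Y\cdot\theta)\,\one_{X\cdot\theta>t}\big]=p_\theta(t),$$
where $p_\theta$ is the density of $X\cdot\theta$. Using this relation for one coordinate after another, we obtain
$$\E(\sigma)+\Wc(\sigma,\mu_u)\ \geq\ \E(\rho)+d+D(p_\theta,q_\theta),\qquad\quad \Wc(\rho,\mu_u)=d.$$
Here $q_\theta$ is the marginal of $\sigma$ in the direction $\theta$, and $D\geq0$ is an explicit remainder which can vanish only if $q_\theta$ is a translate of $p_\theta$. Hence $\rho$ solves $(P)$. Since $\theta$ is arbitrary, any other solution has, after centering, the same one-dimensional marginals as $\rho$, and uniqueness follows.

For existence we minimize the functional of \cite{BB,CK} over convex functions. The delicate point is the essential continuity of the minimizer, and this also becomes one-dimensional. Thickening the level sets of $\rho$ by a segment changes both terms of the functional in an exactly computable way, and minimality then forbids jumps of $\rho$ along almost every line.

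\medskip
\noindent{\bf Structure of the paper.} Section 2 contains the one-dimensional tools, and with them the necessity of the conditions on $\mu$. Section 3 proves the lower bound above. Section 4, which is independent of Section 3, constructs $u$. Section 5 deduces optimality and uniqueness. Section 6 compares the argument with earlier ones and gives the origin of the ideas that it borrows.

\section{Some tools on log-concave densities, entropy and rearrangements}

Let $\Cv$ be the class of convex l.s.c.\ functions $u:\R^d\to\R\cup\{+\infty\}$ with $0<\int e^{-u}<+\infty$. For $u\in\Cv$ we write $\rho=e^{-u}$, and $\Omega$ for the interior of $\{u<+\infty\}$, a nonempty open convex set. We use the following standard facts (see \cite{Roc}). The boundary of a convex set is negligible. The function $u$ is locally Lipschitz and a.e.\ differentiable in $\Omega$, and its restriction to any segment of $\overline\Omega$ which meets $\Omega$ is continuous, with values in $\R\cup\{+\infty\}$. The Legendre transform $u^*(y)=\sup_x\,(x\cdot y-u(x))$ satisfies $u^{**}=u$. At a point $x$ of differentiability, the inequality $u(x)+u^*(y)\geq x\cdot y$ is an equality if and only if $y=\nabla u(x)$.

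For $x_0\in\Omega$, the convex set $\{u\leq u(x_0)+1\}$ has nonempty interior and finite volume, so it is bounded. By convexity, there are therefore $a>0$ and $b\in\R$ such that
\begin{equation}\label{growth}
u(x)\geq a|x|-b.
\end{equation}
In particular $u$ attains its minimum. If $\int\rho=1$, then $\rho\in\Pu$ and $u\in L^1(\rho)$.

We first look at $\rho$ along lines. For a unit vector $\theta$, set
$$V(\theta):=\int_{\theta^\perp}\max_{t\in\R}\rho(z+t\theta)\,\dd z.$$
We have $V(\theta)=V(-\theta)$, and $0<V(\theta)<+\infty$ by \eqref{growth}. (If $d=1$, the measure on $\theta^\perp=\{0\}$ is the unit mass.)

\begin{proposition}\label{lines}
Let $u\in\Cv$ with $\int\rho=1$.
\begin{enumerate}
\item For every $\theta$ we have $\int(y\cdot\theta)_+\,\dd\mu_u\leq V(\theta)$. Equality holds for every $\theta$ if and only if $u$ is essentially continuous.
\item If $u$ is essentially continuous, then $\mu_u$ is admissible. Moreover, for every $\theta$ and a.e.\ $z\in\theta^\perp$,
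\begin{equation}\label{ftc}
\rho(z+t\theta)=\int_t^{+\infty}(\rho\,\partial_\theta u)(z+s\theta)\,\dd s\qquad\mbox{for all }t\in\R,
\end{equation}
where $\rho\,\partial_\theta u$ is taken to be $0$ outside $\Omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Omega_\theta$ be the projection of $\Omega$ onto $\theta^\perp$. For a.e.\ $z\notin\Omega_\theta$, the density $\rho$ vanishes on the line $z+\R\theta$. For $z\in\Omega_\theta$, the set $\{t:z+t\theta\in\Omega\}$ is an interval $(\alpha(z),\beta(z))$. The function $f(t)=\rho(z+t\theta)$ is zero outside $[\alpha,\beta]$, continuous on $[\alpha,\beta]$ and locally Lipschitz in $(\alpha,\beta)$. It is first nondecreasing and then nonincreasing, and we set $f(\pm\infty)=0$, in agreement with \eqref{growth}. Hence $\int(-f')_+=\max f-f(\beta)$. As $-f'=\rho\,\partial_\theta u$ a.e.\ on a.e.\ line, integration in $z$ gives
\begin{equation}\label{jump}
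\int(y\cdot\theta)_+\,\dd\mu_u=V(\theta)-\int_{\Omega_\theta}\rho(z+\beta(z)\theta)\,\dd z.
\end{equation}
This proves the inequality in (1).

Suppose that $u$ is essentially continuous. The projection of an $\haus^{d-1}$-negligible set is negligible, so $f(\alpha)=f(\beta)=0$ for a.e.\ $z$. This gives both the equality in (1) and \eqref{ftc}. Using the equality for $\theta$ and $-\theta$, we see that the positive and negative parts of $y\cdot\theta$ have the same integral $V(\theta)\in(0,+\infty)$. Thus $\mu_u$ is admissible.

Conversely, suppose that the last integral in \eqref{jump} vanishes for every $\theta$. The set $\Gamma_\theta=\partial\Omega\cap(\Omega+\R_+\theta)$ is either empty or the graph over $\Omega_\theta$ of $\beta$, which is then finite and concave, hence locally Lipschitz. So $\rho=0$ holds $\haus^{d-1}$-a.e.\ on $\Gamma_\theta$. The sets $\Gamma_\theta$ are relatively open in $\partial\Omega$ and cover it, so countably many of them cover it. Hence $u$ is essentially continuous.
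\end{proof}

We now turn to the entropy. For a density $\sigma\in\Pu$ we have $\sigma\ln\sigma\geq-|x|\sigma-e^{-|x|-1}$, so $\E(\sigma)=\int\sigma\ln\sigma$ is well defined in $\R\cup\{+\infty\}$. If $\sigma$ has no density, we set $\E(\sigma)=+\infty$. We also need, for $a,b\geq0$, the function
$$H(a,b):=\sup_{s\in\R}\big(as-b(e^s-1)\big)=a\ln\frac ab-a+b,$$
with $H(0,b)=b$, and $H(a,0)=+\infty$ for $a>0$. It is nonnegative and l.s.c., and it vanishes only when $a=b$.

Consider two real random variables $X,Y$ such that $X$ has density $p$, $Y$ is integrable, and
\begin{equation}\label{stein}
\Ex[Y\one_{X>t}]=p(t)\qquad\mbox{for all }t\in\R.
\end{equation}
Let $F$ be the distribution function of $X$, so that $U=F(X)$ is uniform on $(0,1)$. The function
$$I(s):=\Ex[Y\one_{U>s}],\qquad s\in[0,1],$$
is continuous. The events $\{U>F(t)\}$ and $\{X>t\}$ coincide a.s., so $I(F(t))=p(t)$ for all $t$. In particular $p$ is continuous, and $I$ is nonnegative and depends only on $p$. We have $I(1)=0$. We also have $\Ex Y=I(0)=0$, since $I(0)$ is the limit at $-\infty$ of the integrable function $p$. Given another probability density $q$ on $\R$, with distribution function $G$, we define
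$$D(p,q):=\int_\R H\big(q(y),I(G(y))\big)\,\dd y\ \in[0,+\infty].$$
As usual, $G^{-1}(s)=\inf\{y:G(y)\geq s\}$.

\begin{proposition}\label{oneD}
Assume \eqref{stein}.
\begin{enumerate}
\item Suppose that $q$ has bounded support, and that $p\ln p$ and $q\ln q$ are integrable. Then $Z=G^{-1}(F(X))$ has density $q$, and
$$\Ex[ZY]=1+\E(p)-\E(q)+D(p,q).$$
\item If $p>0$ on $\{0<F<1\}$ and $D(p,q)=0$, then $q$ is a translate of $p$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), let $q$ be supported in $[-R,R]$. We have $Z>y$ if and only if $U>G(y)$. Hence $Z$ has density $q$, and $Z=-R+\int_{-R}^R\one_{U>G(y)}\,\dd y$. We multiply by $Y$ and take expectations. Since $\Ex Y=I(0)=I(1)=0$, we get
$$\Ex[ZY]=\int_\R I(G(y))\,\dd y.$$
On the other hand $I(G(Z))=I(U)=p(X)$, so $\int q\ln(I\circ G)=\Ex\ln p(X)=\E(p)$. Expanding $H$ gives $D(p,q)=\E(q)-\E(p)-1+\Ex[ZY]$.

For (2), $D(p,q)=0$ means $q=I\circ G$ a.e. So $G$ is $C^1$, and $G'=I\circ G$. Since $F$ is a $C^1$ diffeomorphism from $\{0<F<1\}$ onto $(0,1)$, on the interval $\{0<G<1\}$ we have
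$$(F^{-1}\circ G)'=\frac{I\circ G}{p\circ F^{-1}\circ G}=1.$$
Thus $G=F(\cdot-c)$ on this interval, for a constant $c$. As $G$ takes there all the values in $(0,1)$, the identity holds on $\R$ by monotonicity.
\end{proof}

\section{A lower bound for the maximal correlation}

For $\sigma,\mu\in\Pu$, let $\Pi(\sigma,\mu)$ be the set of probabilities on $\R^d\times\R^d$ with marginals $\sigma$ and $\mu$. The maximal correlation is
$$\Wc(\sigma,\mu):=\sup\left\{\int x\cdot y\,\dd\gamma\;:\;\gamma\in\Pi(\sigma,\mu),\ (x\cdot y)_-\in L^1(\gamma)\right\}.$$
If $\mu$ has barycenter $0$, the plan $\sigma\otimes\mu$ shows that $\Wc(\sigma,\mu)\geq0$.

In this section $u\in\Cv$ is essentially continuous, $\rho=e^{-u}$ is a probability density, and $\mu=\mu_u$. We take $X$ with density $\rho$ and set $Y=\nabla u(X)$, which has law $\mu$. Integrating \eqref{ftc} over $\theta^\perp$ shows that the pair $(X\cdot\theta,Y\cdot\theta)$ satisfies \eqref{stein} with $p_\theta(t)=\int_{\theta^\perp}\rho(z+t\theta)\,\dd z$. So $D(p_\theta,\cdot)$ is defined.

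\begin{proposition}\label{key}
Let $\sigma\in\Pu$ have finite entropy, let $\theta$ be a unit vector, and let $q_\theta$ be the density of $x\cdot\theta$ under $\sigma$. Then
$$\E(\sigma)+\Wc(\sigma,\mu)\geq\E(\rho)+d+D(p_\theta,q_\theta).$$
\end{proposition}

\begin{proof}
Suppose first that $\sigma$ is concentrated on a ball $B(0,R)$. Choose orthonormal coordinates whose first vector is $\theta$, and write $x_{<i}=(x_1,\dots,x_{i-1})$. Let $\rho_i$ and $\sigma_i$ be the marginal densities of the first $i$ coordinates, with $\rho_0=\sigma_0=1$. Consider the conditional densities
$$p_i(t\,|\,x_{<i})=\frac{\rho_i(x_{<i},t)}{\rho_{i-1}(x_{<i})},\qquad q_i(t\,|\,z_{<i})=\frac{\sigma_i(z_{<i},t)}{\sigma_{i-1}(z_{<i})},$$
and their distribution functions $F_i,G_i$ in the variable $t$. The Knothe--Rosenblatt coupling \cite{Kno,Ros} is defined recursively by
$$Z_i:=G_i^{-1}\big(F_i(X_i\,|\,X_{<i})\,\big|\,Z_{<i}\big),\qquad i=1,\dots,d.$$
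The vector $Z_{<i}$ is a function of $X_{<i}$. Given $X_{<i}$, the variable $F_i(X_i\,|\,X_{<i})$ is uniform, so $Z_i$ has density $q_i(\cdot\,|\,Z_{<i})$. By induction, $Z$ has density $\sigma$.

Set $P_i=p_i(X_i\,|\,X_{<i})$ and $Q_i=q_i(Z_i\,|\,Z_{<i})$, so that $\prod_iP_i=\rho(X)$ and $\prod_iQ_i=\sigma(Z)$. Each $\ln P_i$ is integrable, because by \eqref{growth} every $\rho_i$ with $i\geq1$ is bounded and decays exponentially. Each $\ln Q_i$ is integrable as well: the inequality $s\ln s\geq-1$ gives $\Ex(\ln Q_i)_-\leq2R$, and the sum $\sum_i\ln Q_i=\ln\sigma(Z)$ is integrable.

Now write \eqref{ftc} in the $i$-th coordinate direction and integrate it in $x_{i+1},\dots,x_d$. This is allowed since $\rho\nabla u\in L^1$. We obtain that, almost surely,
$$\Ex[Y_i\one_{X_i>t}\,|\,X_{<i}]=p_i(t\,|\,X_{<i})\qquad\mbox{for all }t\in\R.$$
So Proposition \ref{oneD}(1) applies to $(X_i,Y_i)$ conditionally on $X_{<i}$. Dropping the remainder and taking expectations, we find
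$$\Ex[Z_iY_i]\geq1+\Ex\ln P_i-\Ex\ln Q_i.$$
For $i=1$ there is no conditioning, and we keep the remainder $D(p_\theta,q_\theta)$. Summing over $i$ gives
\begin{equation}\label{bounded}
\Ex[Z\cdot Y]\geq d+\E(\rho)-\E(\sigma)+D(p_\theta,q_\theta).
\end{equation}

For a general $\sigma$, take $R$ large, and set $\kappa_R=\sigma(B(0,R))$ and $\sigma^R=\sigma\one_{B(0,R)}/\kappa_R$. Let $q^R$ be the marginal of $\sigma^R$ in the direction $\theta$, and let $Z^R$ be the vector constructed above for $\sigma^R$. The plan
$$\gamma=\kappa_R\,\mathrm{Law}(Z^R,Y)+(\sigma\one_{B(0,R)^c})\otimes\mu$$
belongs to $\Pi(\sigma,\mu)$. Its second part does not contribute to $\int x\cdot y\,\dd\gamma$, since $\mu$ has barycenter $0$. Hence \eqref{bounded} yields
$$\E(\sigma^R)+\Wc(\sigma,\mu)/\kappa_R\geq\E(\rho)+d+D(p_\theta,q^R).$$
As $R\to\infty$ we have $\kappa_R\to1$ and $\E(\sigma^R)\to\E(\sigma)$. By monotone convergence, $q^R\to q_\theta$ a.e.\ and the distribution functions converge pointwise. Since $I$ is continuous and $H$ is nonnegative and l.s.c., Fatou's lemma gives $\liminf_RD(p_\theta,q^R)\geq D(p_\theta,q_\theta)$. This concludes the proof.
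\end{proof}

The lower bound is attained at $\sigma=\rho$.

\begin{proposition}\label{value}
We have $\displaystyle\Wc(\rho,\mu)=\int u\,\dd\rho+\int u^*\,\dd\mu=\int x\cdot\nabla u\,\dd\rho=d$.
\end{proposition}

\begin{proof}
Since $\int\nabla u\,\dd\rho=0$, translating $u$ does not change $\int x\cdot\nabla u\,\dd\rho$. To estimate this integral, we may therefore suppose that $u$ is minimal at $0$. For $t>0$, the function $(\rho(x)-\rho((1+t)x))/t$ is then nonnegative and has integral $(1-(1+t)^{-d})/t$. As $t\to0$ it tends to $\rho\,x\cdot\nabla u$ a.e.\ in $\Omega$. By Fatou's lemma, $x\cdot\nabla u\in L^1(\rho)$ and its integral is at most $d$.

The inequality $x\cdot y\leq u(x)+u^*(y)$, which is an equality for $y=\nabla u(x)$, now gives
$$\Wc(\rho,\mu)\leq\int u\,\dd\rho+\int u^*\,\dd\mu=\int x\cdot\nabla u\,\dd\rho\leq d.$$
Proposition \ref{key} with $\sigma=\rho$ gives $\Wc(\rho,\mu)\geq d$.
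\end{proof}

\section{A variational construction of the convex function}

We now fix an admissible $\mu$ and consider
$$J(u):=\int u^*\,\dd\mu-\ln\int e^{-u},\qquad u\in\Cv.$$
This functional takes values in $\R\cup\{+\infty\}$, because $u^*$ lies above an affine function. It is finite when $u^*(y)=|y|$. It does not change when we add a constant to $u$, nor when we translate $u$, since $\mu$ has barycenter $0$. Admissibility and compactness of the sphere also give
$$c:=\min_{|\theta|=1}\int(y\cdot\theta)_+\,\dd\mu>0.$$

\begin{theorem}\label{min}
The functional $J$ has a minimizer in $\Cv$.
\end{theorem}

\begin{proof}
Take a minimizing sequence $u_n$, with $\sup_nJ(u_n)<+\infty$, normalized by $u_n(0)=\min u_n=0$. Set $\varphi_n=u_n^*$ and $m_n=\int\varphi_n\,\dd\mu$. Both $u_n$ and $\varphi_n$ are nonnegative, so $u_n(x)+\varphi_n(y)\geq(x\cdot y)_+$. Integrating against $\mu$, we get
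$$u_n(x)\geq c|x|-m_n.$$
Hence $u_n\geq u_n/(1+m_n)\geq c|x|/(1+m_n)-1$, and $\int e^{-u_n}\leq C(1+m_n)^d$. It follows that $J(u_n)\geq m_n-d\ln(1+m_n)-\ln C$, so $m_n\leq m$ for some constant $m$. In particular,
$$e^{-u_n(x)}\leq e^{m-c|x|}\quad\mbox{for all }x,\qquad\quad\varphi_n(w)\leq m\quad\mbox{for }|w|\leq c.$$

By a diagonal extraction, we can suppose that $\varphi_n(r)\to\ell(r)\in[0,+\infty]$ for every $r\in\Q^d$. Define
$$u(x):=\sup_{r\in\Q^d}\,(x\cdot r-\ell(r)).$$
This function is convex and l.s.c., with $u(0)=0$ and $u\geq c|x|-m$. We claim that
\begin{equation}\label{liminf}
u\leq\liminf_nu_n\qquad\mbox{and}\qquad u^*\leq\liminf_n\varphi_n.
\end{equation}
The first inequality follows from $u_n(x)\geq x\cdot r-\varphi_n(r)$. For the second, fix $y$. For each $\lambda\in(0,1)$, choose a rational point $r_\lambda=\lambda y+(1-\lambda)w_\lambda$ with $|w_\lambda|\leq c$. By convexity of $\varphi_n$,
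$$u^*(r_\lambda)\leq\ell(r_\lambda)\leq\lambda\liminf_n\varphi_n(y)+(1-\lambda)m.$$
We let $\lambda\to1$ and use the lower semicontinuity of $u^*$ to get the claim.

From \eqref{liminf} and Fatou's lemma, applied to $\varphi_n$ and to $e^{m-c|x|}-e^{-u_n}$, we obtain
$$\int u^*\,\dd\mu\leq\liminf_nm_n,\qquad\int e^{-u}\geq\limsup_n\int e^{-u_n}.$$
The last limit is positive, because $\ln\int e^{-u_n}\geq-J(u_n)$. So $u\in\Cv$ and $J(u)\leq\liminf_nJ(u_n)$.
\end{proof}

Two variations of the minimizer are enough to identify it. The first gives the moment measure, and the second gives essential continuity.

\begin{theorem}\label{euler}
Let $u$ minimize $J$, and add a constant so that $\rho=e^{-u}$ has mass $1$. Then $\mu_u=\mu$ and $u$ is essentially continuous.
\end{theorem}

\begin{proof}
Write $\varphi=u^*$, which belongs to $L^1(\mu)$. Take a continuous function $g$ with $|g|\leq1$, and for $0<t\leq1$ set $u_t=(\varphi+tg)^*$. We have $u-t\leq u_t\leq u+t$, so $u_t\in\Cv$, and $u_t^*\leq\varphi+tg$. Jensen's inequality and $J(u)\leq J(u_t)$ give
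\begin{equation}\label{jensen}
\int(u-u_t)\,\dd\rho\leq\ln\int e^{-u_t}\leq t\int g\,\dd\mu.
\end{equation}
Let $x\in\Omega$ be a point where $u$ is differentiable, and choose $y_t$ such that
$$x\cdot y_t-\varphi(y_t)-tg(y_t)\geq u_t(x)-t^2.$$
This has two consequences. First, $u(x)-u_t(x)\geq tg(y_t)-t^2$. Second, for every $h\in\R^d$,
$$u(x+h)\geq(x+h)\cdot y_t-\varphi(y_t)\geq u(x)+h\cdot y_t-3t.$$
Taking $h=\sqrt t\,\theta$ shows that $\limsup_{t\to0}y_t\cdot\theta\leq\nabla u(x)\cdot\theta$ for every $\theta$, that is, $y_t\to\nabla u(x)$. Therefore $\liminf_{t\to0}(u(x)-u_t(x))/t\geq g(\nabla u(x))$. Dividing \eqref{jensen} by $t$ and using Fatou's lemma, we get $\int g\,\dd\mu_u\leq\int g\,\dd\mu$. The same holds for $-g$, so $\mu_u=\mu$.

Now fix a unit vector $\theta$, and for $t>0$ consider the convex l.s.c.\ function
$$v_t(x):=\min_{0\leq s\leq t}u(x-s\theta).$$
Its Legendre transform is $v_t^*(y)=\varphi(y)+t(y\cdot\theta)_+$. On each line parallel to $\theta$, the nonempty superlevel sets of $\rho$ are intervals, and those of $e^{-v_t}$ are the same intervals lengthened by $t$. So the integral on the line increases by $t$ times the maximum of $\rho$ on it, and $\int e^{-v_t}=1+tV(\theta)$. The inequality $J(u)\leq J(v_t)$ thus reads
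$$\ln(1+tV(\theta))\leq t\int(y\cdot\theta)_+\,\dd\mu.$$
Dividing by $t$ and letting $t\to0$, we find $V(\theta)\leq\int(y\cdot\theta)_+\,\dd\mu_u$ for every $\theta$. By Proposition \ref{lines}(1), $u$ is essentially continuous.
\end{proof}

\section{Optimality and uniqueness}

We can now state and prove the complete result.

\begin{theorem}\label{main}
A probability $\mu$ on $\R^d$ is the moment measure of an essentially continuous convex function $u$ if and only if it is admissible. In this case, with $\rho=e^{-u}$, the following hold.
\begin{enumerate}
\item The solutions of $(P)$ are exactly the translates of $\rho$, and the minimal value is $\E(\rho)+d$.
\item Every essentially continuous convex function with moment measure $\mu$ is a translate of $u$.
\item Let $v$ be convex and l.s.c., with $\Wc(\rho,\mu)=\int v\,\dd\rho+\int v^*\,\dd\mu$ and $v=+\infty$ on $\{\rho=0\}$. Then $\rho=Ce^{-v}$ for a constant $C$.
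\end{enumerate}
\end{theorem}

\begin{proof}
Admissibility is necessary by Proposition \ref{lines}(2), and sufficient by Theorems \ref{min} and \ref{euler}.

Let $u$ be any essentially continuous function with $\mu_u=\mu$. By Propositions \ref{key} and \ref{value}, $\rho$ solves $(P)$ and the minimal value is $\E(\rho)+d$. The translates of $\rho$ are solutions too, since translating $u$ does not change $\mu_u$. Conversely, let $\sigma$ be a solution. It has finite entropy, so Proposition \ref{key} gives $D(p_\theta,q_\theta)=0$ for every $\theta$. The density $p_\theta$ is positive on the open interval $\{x\cdot\theta:x\in\Omega\}$, which carries all its mass. By Proposition \ref{oneD}(2), $q_\theta$ is a translate of $p_\theta$. Translate $\rho$ and $\sigma$ so that both have barycenter $0$. Then $q_\theta=p_\theta$ for every $\theta$, so $\sigma$ and $\rho$ have the same Fourier transform, and they coincide. This proves (1).

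If $\tilde u$ is as in (2), then $e^{-\tilde u}$ solves $(P)$ by what we have just shown. So $\tilde u=u(\cdot-x_0)$ a.e., for some $x_0$. The equality holds everywhere, since a function of $\Cv$ is continuous in $\Omega$ and its values on $\partial\Omega$ are limits along segments from $\Omega$.

For (3), the function $v(x)+v^*(\nabla u(x))-x\cdot\nabla u(x)$ is nonnegative, and its integral against $\rho$ is zero by Proposition \ref{value}. Hence $v$ is finite in $\Omega$ and $\nabla v=\nabla u$ a.e.\ in $\Omega$. So $v-u$ is constant in $\Omega$, and $\rho=Ce^{-v}$.
\end{proof}

\begin{remark}\rm
In \cite{San} the maximal correlation is also written in the dual form $\inf_v\left(\int v\,\dd\sigma+\int v^*\,\dd\mu\right)$. This quantity is at least $\Wc(\sigma,\mu)$, and by Proposition \ref{value} the two agree at the translates of $\rho$. So Theorem \ref{main} holds with either definition, and no duality theorem is needed.
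\end{remark}

\section{From this proof to those of \cite{CK} and \cite{San}}

We end by relating the two variational problems and saying which ingredients come from earlier work.

Let $u$ be as in Theorem \ref{main}, and let $v\in\Cv$ be such that $\sigma=e^{-v}$ has mass $1$. Since $\E(\sigma)=-\int v\,\dd\sigma$, Section 3 gives
$$J(v)=\E(\sigma)+\int v\,\dd\sigma+\int v^*\,\dd\mu\geq\E(\sigma)+\Wc(\sigma,\mu)\geq\E(\rho)+d=J(u).$$
So $\min J$ equals the value of $(P)$. The inequality $J(v)\geq J(u)$ is the above-tangent form of Pr\'ekopa's inequality \cite[Theorem 8]{CK}, whose proof is the main technical step of that paper. Proposition \ref{key} replaces it, together with the equality cases of Pr\'ekopa's inequality. It also replaces the displacement convexity arguments of \cite{San}. The semicontinuity results of \cite{San} are not needed, because we never take a minimizing sequence for $(P)$.

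The scheme of Section 4 is that of \cite{BB,CK}, and it is also followed in \cite{FR}. The limit in Theorem \ref{min} is an elementary substitute for the epi-convergence used there. The variation by a bounded function $g$ is classical, see \cite{Gan,BB,Rot1}. The study of $\rho$ along lines is taken from \cite[Section 2]{CK}. Rotem \cite{Rot1} characterizes essential continuity by thickening the level sets with a ball, using the coarea formula for BV functions and Steiner's formula. With a segment, this computation reduces to \eqref{jump} and to the exact identity $\int e^{-v_t}=1+tV(\theta)$.

In Section 3, summing the diagonal contributions of the Knothe map is the method of Gromov's proof of the isoperimetric inequality \cite[Appendix I]{MS}. Above-tangent inequalities for the entropy are proved with the Brenier map in \cite{Cor} and with the Knothe map in \cite{Kla,CG}, and these are the closest precedents of Proposition \ref{key}. The function $I=p\circ F^{-1}$ is the isoperimetric profile studied by Bobkov \cite{Bob}, and Gozlan \cite{Goz} uses it to express maximal correlations in dimension one. Truncating $\sigma$ to a ball is done as in \cite{San}. Settling an equality case by centering and then varying the direction of slicing goes back to the Kneser--S\"uss proof of the Brunn--Minkowski theorem, see \cite[Section 7.1]{Sch}.

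What the present argument adds is the form of the remainder in Proposition \ref{oneD}, and its use for uniqueness. That identity involves no derivative of a transport map, so it requires no regularity of $\sigma$. The remainder survives truncation by Fatou's lemma, and its vanishing determines the marginal up to a translation. This is why optimality and uniqueness follow from the same computation.

\begin{thebibliography}{99}

\bibitem{BB} R. J. Berman, B. Berndtsson, Real Monge--Amp\`ere equations and K\"ahler--Ricci solitons on toric log Fano varieties, {\it Ann. Fac. Sci. Toulouse Math.} 22 (2013), 649--711.

\bibitem{Bob} S. Bobkov, Extremal properties of half-spaces for log-concave distributions, {\it Ann. Probab.} 24 (1996), 35--48.

\bibitem{Cor} D. Cordero-Erausquin, Some applications of mass transport to Gaussian-type inequalities, {\it Arch. Ration. Mech. Anal.} 161 (2002), 257--269.

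\bibitem{CG} D. Cordero-Erausquin, N. Gozlan, Transport proofs of weighted Poincar\'e inequalities for log-concave distributions, arXiv:1407.3217.

\bibitem{CK} D. Cordero-Erausquin, B. Klartag, Moment measures, {\it J. Funct. Anal.} 268 (2015), 3834--3866.

\bibitem{FR} T. Falah, L. Rotem, On the functional Minkowski problem, arXiv:2502.16929.

\bibitem{Gan} W. Gangbo, An elementary proof of the polar factorization of vector-valued functions, {\it Arch. Rational Mech. Anal.} 128 (1994), 381--399.

\bibitem{Goz} N. Gozlan, The deficit in the Gaussian log-Sobolev inequality and inverse Santal\'o inequalities, {\it Int. Math. Res. Not.} (2022).

\bibitem{Kla} B. Klartag, Concentration of measures supported on the cube, arXiv:1208.1125.

\bibitem{Kno} H. Knothe, Contributions to the theory of convex bodies, {\it Michigan Math. J.} 4 (1957), 39--52.

\bibitem{MS} V. D. Milman, G. Schechtman, {\it Asymptotic Theory of Finite Dimensional Normed Spaces}, with an appendix by M. Gromov, Lecture Notes in Math. 1200, Springer, 1986.

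\bibitem{Roc} R. T. Rockafellar, {\it Convex Analysis}, Princeton University Press, 1970.

\bibitem{Ros} M. Rosenblatt, Remarks on a multivariate transformation, {\it Ann. Math. Statist.} 23 (1952), 470--472.

\bibitem{Rot1} L. Rotem, Surface area measures of log-concave functions, arXiv:2006.16933.

\bibitem{Rot2} L. Rotem, The anisotropic total variation and surface area measures, arXiv:2206.13146.

\bibitem{San} F. Santambrogio, Dealing with moment measures via entropy and optimal transport, {\it J. Funct. Anal.} 271 (2016), 418--436.

\bibitem{Sch} R. Schneider, {\it Convex Bodies: The Brunn--Minkowski Theory}, second edition, Cambridge University Press, 2014.

\end{thebibliography}
\end{document}
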